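\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,a4wide}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\allowdisplaybreaks

\title[Optimal global regularity on nonsmooth convex domains]{Optimal global $C^{1,\mu}$ and $W^{2,p}$ regularity for Monge--Amp\`ere equations on nonsmooth convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

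\begin{document}

\begin{abstract}
We determine the optimal global Sobolev regularity of convex solutions to
\[\det D^2u=g|u|^q\quad\text{in }\Om\subset\R^n,\qquad u=0\quad\text{on }\p\Om,\]
where $g$ is smooth and positive and $\p\Om$ is not assumed to be smooth. On every uniformly convex domain, $u\in W^{2,p}$ for $p<2$ if $q\ge0$, and for $p<\min\{2,1/\alpha\}$ if $q=-\alpha\in(-1,0)$. On arbitrary bounded convex domains we find the exact range of $p$ for each $q>n-2$. For Monge--Amp\`ere eigenfunctions it is $p<\min\{2,n/(n-2)\}$. For $q>n-2$ we also find the optimal H\"older exponent of the gradient on $C^{1,\beta}$ convex domains. For example, the eigenfunction of a planar stadium is $C^{1,1/3}$ and no better.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper concerns the regularity up to the boundary of convex solutions to
\begin{equation}\label{MA}
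\left\{\begin{alignedat}{2}
\det D^2u&=g(x)|u|^q\quad&&\text{in }\Om,\\
u&=0&&\text{on }\p\Om,
\end{alignedat}\right.
\end{equation}
when the bounded convex domain $\Om\subset\R^n$, $n\ge2$, may have corners or flat pieces. Here $g$ is smooth and positive on $\bOm$. The equation is nondegenerate for $q=0$, degenerate for $q>0$, and singular for $q<0$. When $q=n$ and $g$ is constant, it is the eigenvalue problem of Lions \cite{Li}. We begin with what is known in these cases.

\smallskip
For nondegenerate equations on smooth, uniformly convex domains, global smoothness goes back to Caffarelli--Nirenberg--Spruck \cite{CNS} and Krylov \cite{K}. Sharp Schauder estimates are due to Trudinger--Wang \cite{TW} and Savin \cite{S1}, and global $W^{2,p}$ estimates to Savin \cite{S2}. Global H\"older gradient estimates that allow degeneracy were obtained by Caffarelli--Tang--Wang \cite{CTW}.

\smallskip
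On $C^3$, uniformly convex domains, Le and Savin proved global $C^{2,\beta}$ estimates for \eqref{MA} with $q>0$ \cite{LS1}. For $q=-\alpha\in(-1,0)$ and $g=1$, they showed in \cite{LS2} that $u\in C^{1,\beta}(\bOm)$ for some $\beta>0$, and that $u\in W^{2,p}(\Om)$ for $p<1/\alpha$. These results rest on the boundary localization theorems of Savin \cite{S1,S3} and Savin--Zhang \cite{SZ}. Those theorems require $u$ to separate quadratically from its tangent planes along $\p\Om$. This fails from above at a corner and from below on a flat piece.

\smallskip
On general convex domains the solvability of \eqref{MA} is understood (see \cite{L1,L}), but regularity is more delicate. For nondegenerate equations, Le \cite{L2} proved global $W^{2,\delta}$ estimates with $\delta<1/(n-1)$. For $q>n-2$ he proved that $u$ is Lipschitz and lies in $W^{2,1}(\Om)$ \cite{L3}. The threshold $n-2$ is sharp; see also Gu \cite{G} and Nie \cite{N}. For optimal transport maps, a theory on arbitrary convex domains has been built by Savin--Yu \cite{SY} and Collins--Tong \cite{CT}.

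\smallskip
We obtain the optimal estimates for the Dirichlet problem \eqref{MA} in two settings. We call $\Om$ \emph{uniformly convex} if there is $R>0$ such that $\Om\subset B_R(z-R\theta)$ whenever $\theta$ is an outer unit normal at $z\in\p\Om$. No smoothness is involved: intersections of balls of radius $R$ have this property. Each setting comes with an exponent $\gamma>1$.
\begin{enumerate}
\item[(A)] $\Om$ is any bounded convex domain and $q>n-2$. We put $\gamma=(q+2)/n$.
\item[(B)] $\Om$ is uniformly convex and $q>-1$. We put $\gamma=q+2$ if $q<0$. If $q\ge0$, we let $\gamma$ be any number in $(3/2,2)$.
\end{enumerate}

\begin{thm}[Optimal global $W^{2,p}$ regularity]\label{thmW}
Assume {\rm(A)} or {\rm(B)}, and let $u\in C(\bOm)$ be a nonzero convex Aleksandrov solution to \eqref{MA}. Set
\[p_*=\frac1{2-\gamma}\quad\text{if }\gamma<\frac32,\qquad p_*=2\quad\text{if }\gamma\ge\frac32.\]
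Then the following statements are true.
\begin{enumerate}
\item[(i)] $u\in W^{2,p}(\Om)$ for all $p<p_*$.
\item[(ii)] If $\gamma\ne3/2$, then $\big|\{x\in\Om:\|D^2u(x)\|>\lambda\}\big|\le C\lambda^{-p_*}$ for all $\lambda>0$.
\item[(iii)] In each setting and for each admissible $q$, there is a domain on which solutions with constant $g$ are not in $W^{2,p_*}(\Om)$.
\end{enumerate}
\end{thm}

\begin{thm}[Global $C^{1,\mu}$ regularity]\label{thmC}
Let $u$ be as in Theorem \ref{thmW}, and assume also that $\p\Om\in C^{1,\beta}$ with $0<\beta\le1$. Then $u\in C^{1,\mu}(\bOm)$, where
\[\mu=\frac{\beta(\gamma-1)}{\gamma+\beta}\quad\text{in {\rm(A)}},\qquad \mu=\frac{2\beta(\gamma-1)}{2\beta+\gamma(1-\beta)}\quad\text{in {\rm(B)}}.\]
The exponent is optimal in {\rm(A)} for all $q$ and $\beta$, and in {\rm(B)} when $q<0$ and $\beta=1$.
\end{thm}

As far as we know, Theorem \ref{thmW} is new already for $\det D^2u=1$ in dimensions $n\ge3$. There it says that $D^2u$ lies in weak $L^2$ on every uniformly convex domain. We single out two other cases.

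\begin{cor}[Eigenfunctions]\label{corE}
The Monge--Amp\`ere eigenfunctions of any bounded convex domain belong to $W^{2,p}(\Om)$ for $p<2$ if $n\le4$, and for $p<n/(n-2)$ if $n\ge4$. If $\p\Om\in C^{1,1}$, they belong to $C^{1,\frac1{n+1}}(\bOm)$. These exponents are optimal.
\end{cor}

\begin{cor}[Singular equations]\label{corS}
Let $q=-\alpha\in(-1,0)$ and let $\Om$ be uniformly convex. Then $u\in W^{2,p}(\Om)$ for $p<\min\{2,1/\alpha\}$. If $\p\Om\in C^{1,1}$, then $u\in C^{1,1-\alpha}(\bOm)$ and $\|D^2u\|\le C\dist^{-\alpha}(\cdot,\p\Om)$.
\end{cor}

Corollary \ref{corS} contains the main theorem of \cite{LS2}, with the best H\"older exponent. It also shows that for $\alpha\ge1/2$ the Sobolev part of that theorem needs no smoothness of $\p\Om$.

Our Hessian estimates use $C^2$ bounds on $g$, so they do not cover the merely continuous densities allowed in \cite{S2} and \cite[Theorem 5.1]{LS2}. On the other hand, the $C^{1,\mu}$ estimate at boundary points needs only an upper bound on $\det D^2u$ (Proposition \ref{propB}). Hessian integrability for degenerate equations is also studied, through inner variations, in Le's recent preprint \cite{L4}. We have not compared its range of exponents with ours, and we claim no priority for any part of case (A) that it covers.

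\smallskip
Let us describe the proofs. We work with the support functions of the level sets of $u$, a device familiar from the study of quasiconvex functions (see \cite{LoS}). An elementary iteration shows that they are affine in the level $t$, up to an error $O(t^\gamma)$ (Proposition \ref{propS}). This replaces the localization theorems. The second tool is a Pogorelov estimate in which the gradient enters only at the point under consideration (Lemma \ref{lemP}).

For the $W^{2,p}$ estimate we follow the curve along which $Du$ has a fixed direction. We split a direction transversal to $\p\Om$ into a short chord of this curve and one tangential vector for each dyadic depth. These vectors play the role of the slidings in \cite{S1}. The second derivative along each of them is bounded in $L^\infty$ by Lemma \ref{lemP}. It is bounded in $L^1$ by the surface area of a Minkowski sum of two level sets. Interpolating and summing over the depths gives the sharp exponent.

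\smallskip
Section \ref{secG} treats the geometry of sections near the boundary, and Section \ref{secP} contains the Pogorelov estimate. The gradient and Hessian estimates are proved in Sections \ref{secC} and \ref{secW}. Section \ref{secO} shows that the exponents cannot be improved.

\section{Boundary slopes and geometry of sections}\label{secG}

From now on (A) or (B) is in force, and $u\in C(\bOm)$ is a nonzero convex function that vanishes on $\p\Om$. Multiplying $u$ by a constant, we arrange that $\min u=-1$. In this section we assume only that
\begin{equation}\label{upper}
\det D^2u\le\Lambda|u|^q\quad\text{in }\Om
\end{equation}
in the Aleksandrov sense. Positive constants $c,C$ are \emph{universal} if they depend only on $n,q,\gamma,\Lambda$, the diameter and inradius of $\Om$, and, in case (B), on $R$. In later sections they may also depend on $\|\log g\|_{C^2(\bOm)}$ after the above normalization.

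We write $Mv$ for the Monge--Amp\`ere measure of $v$, and use these standard estimates (see \cite{L}).

\begin{lem}\label{lemV}
Let $K$ be a bounded open convex set and let $v\in C(\overline K)$ be convex.
\begin{enumerate}
\item[(i)] If $v=0$ on $\p K$, then for $x\in K$,
\[|v(x)|^n\le C(n)\min\big\{|K|,\ (\diam K)^{n-1}\dist(x,\p K)\big\}\,Mv(K).\]
\item[(ii)] If $\det D^2v\ge\lambda>0$ in $K$, then $|K|\le C(n)\lambda^{-1/2}(\osc_Kv)^{n/2}$.
\end{enumerate}
\end{lem}

\subsection{Support functions of the level sets}
For $0\le t\le1$ and $\xi\in\R^n$, let
\[\Om_t=\{x\in\bOm:u(x)\le-t\},\qquad h(\xi,t)=\max_{x\in\Om_t}x\cdot\xi,\qquad h_0=h(\cdot,0).\]
The function $h$ is convex and $1$-homogeneous in $\xi$, and concave in $t$. Put
\[d_\xi(x)=h_0(\xi)-x\cdot\xi,\qquad \phi(\xi,t)=\frac{h_0(\xi)-h(\xi,t)}{t},\qquad\phi_0(\xi)=\lim_{t\to0^+}\phi(\xi,t).\]
By concavity, $\phi$ is nondecreasing in $t$. For a unit vector $\theta$ and $t>0$ we have $0<\phi(\theta,t)\le\diam\Om$. By definition,
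\begin{equation}\label{basic}
d_\xi(x)\ge|u(x)|\,\phi(\xi,|u(x)|)\ge|u(x)|\,\phi_0(\xi)\qquad\text{for }x\in\Om,
\end{equation}
and the first inequality is an equality at some point of each level set. We will see that $1/\phi_0(\theta)$ is the boundary slope of $u$ in the direction $\theta$.

Consider the section
\[K(\theta,t)=\{x\in\Om:u(x)<-d_\theta(x)/\phi(\theta,t)\}.\]
It increases with $t$, and \eqref{basic} shows that $d_\theta/\phi(\theta,t)<|u|<t$ in it. Let $A(\theta,t)$ be the $(n-1)$-dimensional measure of its projection to $\theta^\perp$.

\begin{lem}\label{lemA}
For $|\theta|=1$ and $0<t\le1$,
\[1-\frac{\phi(\theta,t/2)}{\phi(\theta,t)}\le\frac Ct\big(A(\theta,t)^2\,t^{q+2}\big)^{1/n}.\]
\end{lem}

\begin{proof}
We may assume that $K=K(\theta,t)$ is nonempty. The function $v=u+d_\theta/\phi(\theta,t)$ vanishes on $\p K$. At a point of $\{u=-t/2\}$ where equality holds in \eqref{basic}, we have $-v=\frac t2\big(1-\phi(\theta,t/2)/\phi(\theta,t)\big)$.

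Write $A=A(\theta,t)$. Since $0<d_\theta<t\phi(\theta,t)$ in $K$, we have $|K|\le CAt$. We also have $Mv(K)\le CAt^{q+1}$. For $q\ge0$ this follows from $|u|<t$. For $-1<q<0$ it follows by integrating $|u|^q\le(d_\theta/\phi(\theta,t))^q$ in the direction $\theta$. Now apply Lemma \ref{lemV}(i).
\end{proof}

Define $\sigma\in(0,1)$ by
\begin{equation}\label{sigma}
\sigma=1-\frac1\gamma\quad\text{in (A)},\qquad\sigma=2-\frac2\gamma\quad\text{in (B)}.
\end{equation}

\begin{prop}[Boundary slopes]\label{propS}
For unit vectors $\theta,\theta'$ and $0<t\le1$,
\begin{gather}
c\le\phi_0(\theta)\le\phi(\theta,t)\le\phi_0(\theta)+Ct^{\gamma-1},\label{rate}\\
|\phi_0(\theta)-\phi_0(\theta')|\le C|\theta-\theta'|^\sigma.\label{holder}
\end{gather}
\end{prop}

\begin{proof}
\step1 A first estimate. In (A) we have $A(\theta,t)\le C$. In (B) we have $K(\theta,t)\subset\{d_\theta<Ct\}$, so uniform convexity gives $A(\theta,t)\le Ct^{(n-1)/2}$; moreover $t^{q+2}\le t^\gamma$. Lemma \ref{lemA} therefore yields
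\[1-\frac{\phi(\theta,t/2)}{\phi(\theta,t)}\le Ct^{\gamma_0-1},\qquad\gamma_0=\gamma\ \text{ in (A)},\qquad\gamma_0=\frac{\gamma+n-1}n\ \text{ in (B)}.\]
Since $\gamma_0>1$, summing over dyadic levels gives $\phi(\theta,t)-\phi_0(\theta)\le Ct^{\gamma_0-1}$. Multiplying the ratios gives $\phi_0(\theta)\ge c\,\phi(\theta,t_0)$ for a small universal $t_0$.

By convexity, $|u|\ge\dist(\cdot,\p\Om)/\diam\Om$. As $q>-1$, it follows that $Mu(\Om)\le C$. Lemma \ref{lemV}(i) now gives $\dist(\Om_{t_0},\p\Om)\ge c$, and hence $\phi_0(\theta)\ge c$.

This proves \eqref{rate} in case (A). The function $\phi(\cdot,t)$ is Lipschitz with constant $C/t$, so
\[|\phi_0(\theta)-\phi_0(\theta')|\le C|\theta-\theta'|/t+Ct^{\gamma-1}.\]
The choice $t^\gamma=|\theta-\theta'|/2$ gives \eqref{holder} in case (A).

In the remaining steps we assume (B). Suppose that for some $b\in[\gamma_0,\gamma]$ and $N\ge1$,
\begin{equation}\label{hyp}
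\phi(\theta,t)-\phi_0(\theta)\le Nt^{b-1}\qquad\text{for all }|\theta|=1,\ 0<t\le1.
\end{equation}
The constants below do not depend on $b$ or $N$.

\step2 We show that
\begin{equation}\label{holderN}
|\phi_0(\theta+e)-\phi_0(\theta)|\le CN^{1/b}|e|^{2-2/b}\qquad\text{for }|\theta|=1,\ |e|\le1/8.
\end{equation}
Let $1/2\le|\xi|\le2$ and $|e|\le1/4$, and choose $z\in\p\Om$ with $d_\xi(z)=0$. Since $\Om\subset B_R(z-R\xi/|\xi|)$,
\begin{equation}\label{semi}
h_0(\xi+e)\le h_0(\xi)+z\cdot e+C|e|^2.
\end{equation}
Write $\Delta_ev(\xi)=v(\xi+e)+v(\xi-e)-2v(\xi)$. By \eqref{hyp}, we have $h(\cdot,t)=h_0-t\phi_0+O(Nt^b)$ on bounded sets. The convexity of $h(\cdot,t)$ and \eqref{semi} give
\[t\,\Delta_e\phi_0(\xi)\le C|e|^2+CNt^b.\]
Taking $Nt^b=|e|^2$, we find $\Delta_e\phi_0(\xi)\le CN^{1/b}|e|^{2-2/b}$.

Now let $7/8\le|\xi|\le9/8$ and $0<|e|\le1/8$. Choose $k$ with $1/8<2^k|e|\le1/4$. We have the identity
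\[\phi_0(\xi+e)-\phi_0(\xi)=\frac{\phi_0(\xi+2^ke)-\phi_0(\xi)}{2^k}-\sum_{j=0}^{k-1}2^{-j-1}\Delta_{2^je}\phi_0(\xi+2^je).\]
Because $\phi_0$ is bounded and $2-2/b\le2-2/\gamma<1$, the right side is at least $-CN^{1/b}|e|^{2-2/b}$. Applying this to $(\theta,e)$ and to $(\theta+e,-e)$ proves \eqref{holderN}.

\step3 We show that $A(\theta,t)\le C\rho^{n-1}$, where $\rho^2=Nt^b$.

We may assume $\rho\le1/8$. Let $x\in K(\theta,t)$, $s=|u(x)|<t$, and $d_\theta(z)=0$ with $z\in\p\Om$. Take $e\perp\theta$ with $|e|=\rho$. By \eqref{hyp} and \eqref{basic},
\[d_\theta(x)<s\phi(\theta,t)\le s\phi_0(\theta)+\rho^2,\qquad d_{\theta+e}(x)\ge s\phi_0(\theta+e).\]
Using \eqref{semi}, and then \eqref{holderN}, we obtain
\[(x-z)\cdot e\le d_\theta(x)-d_{\theta+e}(x)+C\rho^2\le CtN^{1/b}\rho^{2-2/b}+C\rho^2\le C\rho^2.\]
So the projection of $K(\theta,t)$ lies in a ball of radius $C\rho$.

\step4 Conclusion. Insert Step 3 into Lemma \ref{lemA} and sum over dyadic levels. We find that \eqref{hyp} holds with $(b,N)$ replaced by
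\[b'=\frac{\gamma+(n-1)b}n,\qquad N'=CN^{1-1/n},\]
where $C\ge1$. We iterate, starting from Step 1. The exponents increase to $\gamma$ and the constants stay bounded. This gives \eqref{rate}, and then Step 2 gives \eqref{holder}.
\end{proof}

\subsection{Heights of maximal interior sections}
Let $u^*(\xi)=\max_{\bOm}(\xi\cdot x-u(x))$ be the Legendre transform, and put
\[w(\xi)=u^*(\xi)-h_0(\xi)=\max_{\bOm}\,(|u|-d_\xi)\in[0,1].\]
If $x\in\Om$ and $\xi\in\p u(x)$, this maximum is attained at $x$. In that case $w(\xi)$ is the height of the maximal interior section at $x$ with slope $\xi$.

If $\Om$ has a unique outer unit normal $\nu$ at $z\in\p\Om$, we set $P(z)=\nu/\phi_0(\nu)$. By \eqref{basic}, $u(x)\ge P(z)\cdot(x-z)$ in $\Om$.

\begin{cor}\label{corL}
We have $c\dist(\cdot,\p\Om)\le|u|\le C\dist(\cdot,\p\Om)$. If $x\in\Om$ and $\xi\in\p u(x)$, then $|\xi|\le C$ and
\begin{equation}\label{deficit}
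0\le1-\phi_0(\xi)\le Cw(\xi)^{1-1/\gamma}.
\end{equation}
If $x\to z\in\p\Om$ and the normal at $z$ is unique, then $\xi\to P(z)$.
\end{cor}

\begin{proof}
The lower bound for $|u|$ was noted above. The upper bound follows from \eqref{basic} and \eqref{rate}, since $\dist(x,\p\Om)=\min_{|\theta|=1}d_\theta(x)$.

By \eqref{basic}, $0\le w(\xi)\le|u(x)|(1-\phi_0(\xi))$. Hence $\phi_0(\xi)\le1$ and $|\xi|\le C$. For every $t\in(0,1]$,
\[w(\xi)\ge t(1-\phi(\xi,t))\ge t\big(1-\phi_0(\xi)-C_1t^{\gamma-1}\big),\]
with $C_1\ge1$. Choosing $2C_1t^{\gamma-1}=1-\phi_0(\xi)$ gives \eqref{deficit}. Finally, for $z\in\p\Om$,
\begin{equation}\label{gap}
w(\xi)+d_\xi(z)=\xi\cdot(x-z)-u(x).
\end{equation}
The right side tends to $0$ as $x\to z$. So every limit of $\xi$ is an outer normal at $z$ on which $\phi_0$ equals $1$.
\end{proof}

\section{A pointwise Pogorelov estimate}\label{secP}

From here on $u$ solves \eqref{MA}, unless we say otherwise. By Caffarelli's theory \cite{C1,C2}, applied in the sets $\Om_t$, the function $u$ is smooth in $\Om$ and $D^2u>0$.

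Pogorelov's estimate \cite{P} involves the supremum of the gradient over a section. Our sections can be very eccentric, and we cannot control this supremum in the right norm. We therefore differentiate along a radial vector field and use the Legendre transform as a weight. Weights of this kind appear in the work of Li, Jia and their collaborators on affine Bernstein problems \cite{LXSJ}, and the resulting bound resembles the Cheng--Yau gradient estimate \cite{CY}.

\begin{lem}\label{lemP}
Let $\ell$ be an affine function with $\ell\le0$ on $\bOm$, and let $\eta=\ell-u$. Let $y\in\bOm$ and $H>0$ satisfy
\begin{equation}\label{Hcond}
\eta(y)\ge-H,\qquad\eta\le H\quad\text{and}\quad|u(y)|\,\eta\le H|u|\quad\text{in }\Om.
\end{equation}
Then, at every point $x$ with $\eta(x)>0$,
\[\eta(x)\,D^2u(x)(x-y)\cdot(x-y)\le C\big(H+|D\eta(x)\cdot(x-y)|\big)^2.\]
\end{lem}

\begin{proof}
Set
\[X=x-y,\qquad Q=u_{kl}X_kX_l,\qquad V=2H+\eta-X\cdot D\eta,\qquad F=\log(g|u|^q).\]

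\step1 Bounds in $\{\eta>0\}$. Since $\eta$ is concave, $V\ge2H+\eta(y)\ge H\ge\eta$. It follows that $|X\cdot D\eta|\le3V$.

Because $u<\ell\le0$, we have $\eta\le|u|$ and $|\ell|\le|u|$. Also $|\ell(y)|\le|u(y)|+H$. Thus $X\cdot Du=\ell(x)-\ell(y)-X\cdot D\eta$ satisfies, by \eqref{Hcond},
\[\frac{|X\cdot Du|}{|u|}\le\frac{|u|+|u(y)|+4V}{|u|}\le\frac{6V}\eta.\]
Consequently,
\begin{equation}\label{Fbound}
|X\cdot DF|\le\frac{CV}\eta,\qquad|F_{kl}X_kX_l|\le C\Big(\frac{V^2}{\eta^2}+\frac Q\eta\Big).
\end{equation}

\step2 The maximum principle. Fix a small $\e>0$ and put $\bar\eta=\eta-\e$. The function $\Psi=\bar\eta Q/V^2$ attains a positive maximum over the compact set $\{\bar\eta\ge0\}\subset\Om$. We compute at a maximum point.

After a linear change of variables, which preserves all the quantities in \eqref{Fbound}, we have $D^2u=I$ and $X=ae_1$ there, with $a^2=Q$. Let $L=u^{ij}\p_{ij}$ and $N_{ij}=u_{ijk}X_k$. Differentiating $\log\det D^2u=F$ twice gives
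\begin{gather*}
V_i=a\delta_{1i},\qquad LV=n+X\cdot DF,\qquad L\eta=-n,\\
Q_i=a(2\delta_{1i}+N_{1i}),\qquad LQ=2n+4X\cdot DF+F_{kl}X_kX_l+\sum_{i,j}N_{ij}^2.
\end{gather*}
The equations $(\log\Psi)_i=0$ read
\begin{equation}\label{crit}
\frac{\eta_i}{\bar\eta}=-\frac{N_{1i}}a\quad(i>1),\qquad N_{11}=\frac{2Q}V-2-\frac{X\cdot D\eta}{\bar\eta}.
\end{equation}
Using $\sum N_{ij}^2\ge N_{11}^2+2\sum_{i>1}N_{1i}^2$ and the first equation in \eqref{crit}, we get
\begin{align*}
L\log Q&\ge\frac1Q\Big(2n-4-4N_{11}+4X\cdot DF+F_{kl}X_kX_l+\sum_{i>1}N_{1i}^2\Big),\\
L\log\bar\eta&=-\frac n{\bar\eta}-\frac{(X\cdot D\eta)^2}{Q\bar\eta^2}-\frac1Q\sum_{i>1}N_{1i}^2,\\
-2L\log V&=\frac{2Q}{V^2}-\frac{2(n+X\cdot DF)}V.
\end{align*}
When we add these, the sums over $i>1$ cancel. By \eqref{Fbound}, the second equation in \eqref{crit}, and $\bar\eta\le\eta\le V$,
\[0\ge L\log\Psi\ge\frac{2Q}{V^2}-\frac C{\bar\eta}-\frac{CV^2}{Q\bar\eta^2}.\]
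Multiplying by $\bar\eta$ gives $2\Psi\le C+C/\Psi$, so $\Psi\le C$. To finish, let $\e\to0$ and use $V\le3H+|X\cdot D\eta|$.
\end{proof}

With $\ell=0$ and $H=1$, the lemma applies to every $y\in\bOm$. Since $|Du|\le C$ and $\Om$ contains a ball, we obtain
\begin{equation}\label{crude}
\|D^2u\|\le C/|u|\quad\text{in }\Om.
\end{equation}

\section{H\"older continuity of the gradient}\label{secC}

In this section $\p\Om\in C^{1,\beta}$, and constants may also depend on $\beta$ and on the $C^{1,\beta}$ norm of $\p\Om$. With $\sigma$ as in \eqref{sigma}, set
\[\kappa=\frac{\sigma\beta}{1+\beta}.\]
Then $\kappa<1/2$ and $\kappa\le1-1/\gamma$. The exponent of Theorem \ref{thmC} is $\mu=\kappa/(1-\kappa)$.

\begin{prop}[Estimates at boundary points]\label{propB}
Assume only \eqref{upper} in place of the equation. If $x\in\Om$, $\xi\in\p u(x)$ and $z\in\p\Om$, then
\begin{gather}
|\xi-P(z)|\le C\big(u^*(\xi)-\xi\cdot z\big)^\kappa,\label{key}\\
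0\le u(x)-P(z)\cdot(x-z)\le C|x-z|^{1+\mu}.\label{point}
\end{gather}
\end{prop}

\begin{proof}
Let $\nu$ be the normal at $z$. We first check that
\begin{equation}\label{tilt}
d_\theta(z)\ge c|\theta-\nu|^{1+1/\beta}\qquad\text{for }|\theta|=1.
\end{equation}
The set $\bOm$ contains the points $z+y'-s\nu$ with $y'\perp\nu$ and $C|y'|^{1+\beta}\le s\le c$. Let $\theta'$ be the component of $\theta$ orthogonal to $\nu$. Take $y'$ in the direction of $\theta'$, with $|y'|=c|\theta'|^{1/\beta}$, and $s=C|y'|^{1+\beta}$. This gives $d_\theta(z)\ge c|\theta'|^{1+1/\beta}$. If $\theta\cdot\nu\le-1/2$, we take $y'=0$ and $s=c$ instead. This proves \eqref{tilt}.

Put $D=u^*(\xi)-\xi\cdot z=w(\xi)+d_\xi(z)$; both terms are nonnegative. As $\xi$ and $P(z)$ are bounded, we may assume that $D$ is small. By \eqref{deficit}, $1-\phi_0(\xi)\le CD^{1-1/\gamma}$, and in particular $|\xi|\ge c$. By \eqref{tilt}, the direction $\theta=\xi/|\xi|$ satisfies $|\theta-\nu|\le CD^{\beta/(1+\beta)}$. Since $\xi=\phi_0(\xi)\,\theta/\phi_0(\theta)$, estimate \eqref{key} follows from \eqref{holder}.

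By \eqref{gap}, $D\le(\xi-P(z))\cdot(x-z)$. Thus \eqref{key} implies $|\xi-P(z)|\le C|x-z|^\mu$. Since $u(x)\le\xi\cdot(x-z)$, we obtain \eqref{point}.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{thmC}]
As in \cite{S2,LS2}, we pass from the boundary to the interior through maximal interior sections.

\step1 We show that
\begin{equation}\label{hess}
\|D^2u(x)\|\le C\,w(Du(x))^{2\kappa-1}\qquad\text{for }x\in\Om.
\end{equation}
Let $\xi=Du(x)$, $\bar h=w(\xi)>0$ and $\eta=|u|-d_\xi$. Then $\eta\le\bar h=\eta(x)$ and $D\eta(x)=0$. By \eqref{basic} and \eqref{deficit},
\begin{equation}\label{etau}
\eta\le(1-\phi_0(\xi))|u|\le C\bar h^{1-1/\gamma}|u|\le C\bar h^\kappa|u|.
\end{equation}
Choose $z\in\p\Om$ with $d_\xi(z)=0$. Then $\xi=\phi_0(\xi)P(z)$, so $d_\xi\le d_{P(z)}$ in $\bOm$.

Let $\rho=\bar h^{1-\kappa}$, so that $\rho^{1+\mu}=\bar h$, and let $y\in\bOm\cap B_\rho(z)$. We have $|u(y)|\le C\rho$, and \eqref{point} gives $\eta(y)\ge-C\bar h$. Hence \eqref{Hcond} holds with $H=C\bar h$. Lemma \ref{lemP} gives
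\[D^2u(x)(x-y)\cdot(x-y)\le C\bar h.\]
The admissible points $y$ fill a ball of radius $c\rho$. Therefore $\|D^2u(x)\|\le C\bar h/\rho^2$, which is \eqref{hess}.

\step2 Let $x_0\ne x_1$ be points of $\Om$. Put $\xi_i=Du(x_i)$ and $D=(\xi_1-\xi_0)\cdot(x_1-x_0)>0$. We show that
\begin{equation}\label{coco}
|\xi_1-\xi_0|\le CD^\kappa.
\end{equation}
Let $\xi_s=(1-s)\xi_0+s\xi_1$ and $G(s)=u^*(\xi_s)$. The function $G$ is convex, and $G'(1)-G'(0)=D$.

Suppose first that $w(\xi_s)>D$ for all $s\in[1/4,3/4]$. Since $w(\xi_s)>0$, each of these $\xi_s$ is the gradient of $u$ at an interior point. Then \eqref{hess} gives $G''(s)\ge cD^{1-2\kappa}|\xi_1-\xi_0|^2$. Integration in $s$ proves \eqref{coco}.

Otherwise $w(\xi_s)\le D$ for some $s\in[1/4,3/4]$. Choose $z\in\p\Om$ with $d_{\xi_s}(z)=0$. Then
\[(1-s)\big(u^*(\xi_0)-\xi_0\cdot z\big)+s\big(u^*(\xi_1)-\xi_1\cdot z\big)=(1-s)G(0)+sG(1)-G(s)+w(\xi_s)\le2D.\]
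Both terms on the left are nonnegative. By \eqref{key}, both $\xi_0$ and $\xi_1$ lie within $CD^\kappa$ of $P(z)$. This proves \eqref{coco}.

\step3 Conclusion. Since $D\le|\xi_1-\xi_0||x_1-x_0|$, estimate \eqref{coco} gives $|\xi_1-\xi_0|\le C|x_1-x_0|^\mu$.
\end{proof}

\begin{proof}[Proof of the pointwise bound in Corollary \ref{corS}]
Here $\gamma=2-\alpha$ and $2\kappa-1=-\alpha/(2-\alpha)$. By \eqref{crude}, we may assume that $t=|u(x)|$ is small. We keep the notation of Step 1. By \eqref{hess} and Corollary \ref{corL}, it suffices to show that $\bar h\ge ct^{2-\alpha}$.

Evaluating \eqref{etau} at $x$ gives $\bar h\le Ct^\gamma$, so $d_\xi(x)=t-\bar h\ge t/2$. Let $\nu$ be the normal at $z$. Since $\p\Om\in C^{1,1}$, the set $\bOm$ contains the disc
\[\{z+y'-C\bar h\nu:\ y'\perp\nu,\ |y'|\le\bar h^{1/2}\}.\]
The cone over this disc with vertex $x$ has volume at least $ct\bar h^{(n-1)/2}$. In this cone $|\eta|\le C\bar h$ and $|u|\le Ct$, so $\det D^2u\ge ct^{-\alpha}$. Lemma \ref{lemV}(ii) gives $t\bar h^{(n-1)/2}\le Ct^{\alpha/2}\bar h^{n/2}$, as required.
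\end{proof}

\section{Global estimates for the Hessian}\label{secW}

We now drop all smoothness assumptions on $\p\Om$. From Proposition \ref{propS} we use only \eqref{rate} and its consequences.

Fix a unit vector $\theta$. For $0<t<1$, let $x_t=x_t(\theta)$ be the point of $\p\Om_t$ with outer normal $\theta$. Define
\[a_t=|Du(x_t)|,\qquad\delta(t)=d_\theta(x_t)=t\phi(\theta,t),\qquad\|v\|_t^2=D^2u(x_t)v\cdot v.\]
Differentiating $u(x_t)=-t$ gives $\delta'=1/a_t$. Differentiating $Du(x_t)=a_t\theta$ shows that $a_t$ is strictly decreasing. Thus $\delta$ is strictly convex. Comparing $\delta'(t)$ with $(\delta(2t)-\delta(t))/t$ and using \eqref{rate}, we get
\begin{equation}\label{delta}
c\le\phi_0(\theta)\le\delta'(t)\le\phi_0(\theta)+Ct^{\gamma-1}\qquad\text{for }0<t\le1/2.
\end{equation}
In particular, $c\le a_t\le C$ for these $t$.

\begin{lem}[Chords]\label{lemT}
If $0<2t\le T\le1/2$ and $t/2\le s\le T$, then
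\[\|x_s-x_t\|_t^2\le C\,T^{\gamma+1}/t.\]
\end{lem}

\begin{proof}
Let $m$ be the increasing affine function on $\R$ with $m(\delta(t/2))=t/2$ and $m(\delta(T))=T$. The function $\zeta(\tau)=\tau-m(\delta(\tau))$ is strictly concave on $[0,1]$ and vanishes at $t/2$ and $T$. So it is negative outside $[t/2,T]$, and in particular $m(0)>0$.

Let $Z=\zeta(t)>0$. By concavity, $\zeta(\tau)\le2Z\tau/t$ for $\tau\ge t$ and $\zeta(\tau)\le2Z$ for $\tau\le t$. Hence
\begin{equation}\label{zeta}
\zeta(\tau)\le4Z\tau/t\quad\text{for all }\tau\in[0,1],\qquad|\zeta'(t)|\le2Z/t.
\end{equation}
The number $1/m'$ is a secant slope of $\delta$ on $[t/2,T]$, so it is at most $\delta'(T)$. By \eqref{delta},
\begin{equation}\label{Z}
Z\le\frac t2\,\zeta'(t/2)\le\frac t2\Big(1-\frac{\delta'(t/2)}{\delta'(T)}\Big)\le CtT^{\gamma-1}.
\end{equation}

Put $\ell=-m(d_\theta)\le0$ and $\eta=\ell-u$. By \eqref{basic} we have $\eta\le\zeta(|u|)$, with equality at each point $x_\tau$. In particular, $|u|\le T$ where $\eta>0$. By \eqref{zeta}, condition \eqref{Hcond} holds for $y=x_s$ and $H=4ZT/t$. Moreover $D\eta(x_t)=-a_t\zeta'(t)\theta$, so
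\[|D\eta(x_t)\cdot(x_t-x_s)|\le C(Z/t)\,|\delta(s)-\delta(t)|\le CH.\]
Lemma \ref{lemP} gives $\|x_s-x_t\|_t^2\le CH^2/Z\le CZT^2/t^2$, and \eqref{Z} completes the proof.
\end{proof}

\begin{prop}[Estimates on level sets]\label{propL}
Let $p\ge1$ and $0<t\le1/16$. Then, with $C$ depending also on $p$,
\[\int_{\p\Om_t}\|D^2u\|^p\,d\mathcal H^{n-1}\le
\begin{cases}Ct^{(\gamma-2)p}&\text{if }(\gamma-1)p<1,\\ Ct^{1-p}&\text{if }(\gamma-1)p>1.\end{cases}\]
\end{prop}

\begin{proof}
We parametrize $\p\Om_t$ by its normal $\theta$.

\step1 Splitting a transversal direction. Let $T_j=2^jt$, and choose $J$ with $1/8<T_J\le1/4$. Define
\[v_j=\frac{x_{T_{j+1}}-x_{T_j}}{\delta(T_{j+1})-\delta(T_j)}\quad(0\le j\le J),\qquad\tau_j=v_j-v_{j-1}\quad(1\le j\le J).\]
Then $v_j\cdot\theta=-1$, so $\tau_j\in\theta^\perp$. The denominator of $v_j$ is at least $cT_j$ by \eqref{delta}. In particular, $|v_J|\le C$.

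Lemma \ref{lemT} with the pair $(t,T_{j+1})$ gives $\|v_j\|_t^2\le CT_j^{\gamma-1}/t$. With the pair $(T_j,T_{j+1})$ and $s=T_{j\pm1}$, it gives $\|v_j\|_{T_j}^2+\|v_{j-1}\|_{T_j}^2\le CT_j^{\gamma-2}$. Therefore
\begin{equation}\label{two}
\|v_0\|_t^2\le Ct^{\gamma-2},\qquad\|\tau_j\|_t^2\le CT_j^{\gamma-1}/t,\qquad\|\tau_j\|_{T_j}^2\le CT_j^{\gamma-2}.
\end{equation}

Let $r_s$ be the inverse of the second fundamental form of $\p\Om_s$ at $x_s$. It is a positive operator on $\theta^\perp$, and
\begin{equation}\label{sff}
\|\tau\|_s^2=a_s\,r_s^{-1}\tau\cdot\tau\qquad\text{for }\tau\in\theta^\perp.
\end{equation}
Every unit vector $e$ can be written as $-(e\cdot\theta)v_J+\tau$ with $\tau\in\theta^\perp$ and $|\tau|\le C$. Hence
\begin{equation}\label{split}
\|D^2u(x_t)\|^{1/2}\le\|v_0\|_t+\sum_{j=1}^J\|\tau_j\|_t+C\|r_t^{-1}\|^{1/2}.
\end{equation}

\step2 An $L^1$ bound. Under Minkowski addition, the inverse second fundamental forms at points with the same normal add \cite[Section 2.5]{Sch}. The area element of $\p\Om_t$ is $\det r_t\,d\theta$. Thus, for $0<T<1$,
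\[\int_{\p\Om_t}\tr(r_t^{-1}r_T)\,d\mathcal H^{n-1}\le\int_{\mathbb S^{n-1}}\det(r_t+r_T)\,d\theta=\mathcal H^{n-1}\big(\p(\Om_t+\Om_T)\big)\le C.\]
The last inequality holds because $\Om_t+\Om_T$ is a convex subset of $2\bOm$. With the unit ball in place of $\Om_T$, the same argument gives $\int_{\p\Om_t}\|r_t^{-1}\|\,d\mathcal H^{n-1}\le C$.

By \eqref{sff}, $\|\tau_j\|_t^2\le C\tr(r_t^{-1}r_{T_j})\|\tau_j\|_{T_j}^2$. The last estimate in \eqref{two} then yields
\begin{equation}\label{L1}
\int_{\p\Om_t}\|\tau_j\|_t^2\,d\mathcal H^{n-1}\le CT_j^{\gamma-2}.
\end{equation}

\step3 Interpolation. By \eqref{L1} and the second estimate in \eqref{two},
\[\int_{\p\Om_t}\|\tau_j\|_t^{2p}\,d\mathcal H^{n-1}\le Ct^{1-p}\,T_j^{(\gamma-1)p-1}.\]
The first estimate in \eqref{two} gives the same bound for $v_0$, with $j=0$. By \eqref{crude}, $\|r_t^{-1}\|\le C/t$, so the integral of $\|r_t^{-1}\|^p$ is at most $Ct^{1-p}$. Taking $L^{2p}$ norms in \eqref{split}, we arrive at
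\[\Big(\int_{\p\Om_t}\|D^2u\|^p\,d\mathcal H^{n-1}\Big)^{\frac1{2p}}\le Ct^{\frac{1-p}{2p}}\Big(1+\sum_{j=0}^JT_j^{\frac{(\gamma-1)p-1}{2p}}\Big).\]
The sum is geometric. It is comparable to its first term if $(\gamma-1)p<1$, and it is bounded if $(\gamma-1)p>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmW}(i) and (ii)]
We may assume that $\lambda$ is large. By \eqref{crude}, the set $E_\lambda=\{\|D^2u\|>\lambda\}$ lies in $\{|u|<C/\lambda\}$. There $|Du|\ge c$, and we use the coarea formula.

If $\gamma>3/2$, choose $p\in[1,2)$ with $(\gamma-1)p>1$. Proposition \ref{propL} gives
\[|E_\lambda|\le C\lambda^{-p}\int_0^{C/\lambda}t^{1-p}\,dt\le C\lambda^{-2}.\]

If $\gamma<3/2$, use Proposition \ref{propL} with $p=2$ and put $t_\lambda=\lambda^{-1/(2-\gamma)}$. Then
\[|E_\lambda|\le\big|\{|u|<t_\lambda\}\big|+C\lambda^{-2}\int_{t_\lambda}^1t^{2\gamma-4}\,dt\le Ct_\lambda.\]

This proves (ii), and hence (i) for $\gamma\ne3/2$. If $\gamma=3/2$, then \eqref{rate} also holds with any exponent in $(1,3/2)$ in place of $\gamma$. The second case then gives $u\in W^{2,p}(\Om)$ for all $p<2$.
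\end{proof}

\section{Optimality of the exponents}\label{secO}

The examples below prove Theorem \ref{thmW}(iii) and the last statement of Theorem \ref{thmC}. Corollaries \ref{corE} and \ref{corS} then follow by computing $p_*$ and $\mu$.

\subsection{Edges}
The lens $\Om=B_1(e_n/2)\cap B_1(-e_n/2)$ is uniformly convex, so it is admissible in both (A) and (B). In each meridian half-plane, the circle of small radius $\rho$ about the edge meets $\Om$ in an arc that joins the two caps. By Corollary \ref{corL}, the limits of $Du$ at the two ends of this arc differ by at least $c$. Hence the integral of $\|D^2u\|^2$ over the arc is at least $c/\rho$. Integrating in $\rho$ and over the meridians shows that $u\notin W^{2,2}(\Om)$.

\subsection{Balls}
Let $q=-\alpha\in(-1,0)$, $g$ constant, and $\Om=B_1(0)$. As observed at the end of \cite{LS2}, the solution is radial and $u_{rr}\ge c(1-r)^{-\alpha}$ near $r=1$. So $u\notin W^{2,1/\alpha}(\Om)$, and $u\notin C^{1,\mu'}(\bOm)$ for $\mu'>1-\alpha$. Together with the lens, this settles case (B).

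\subsection{Flat faces}
Assume (A), and let
\begin{equation}\label{stadium}
\Om=\big\{(x',x_n):\ (|x'|-1)_+^{1+\beta}+(x_n-1)^2<1\big\}.
\end{equation}
This convex $C^{1,\beta}$ domain has the face $\Gamma=\{|x'|\le1,\ x_n=0\}$, with normal $\nu=-e_n$. For $n=2$ and $\beta=1$ it is a stadium.

\begin{prop}\label{propO}
On the domain \eqref{stadium}, $u\notin W^{2,1/(2-\gamma)}(\Om)$ if $\gamma<2$, and $u\notin C^{1,\mu'}(\bOm)$ if $\mu'>\mu$.
\end{prop}

\begin{proof}
\step1 We show that, for $0<t\le1/2$,
\begin{equation}\label{lower}
\phi(\nu,t)-\phi_0(\nu)\ge ct^{\gamma-1}.
\end{equation}
The convex function $v=u+x_n/\phi(\nu,t)$ vanishes on $\Gamma$ and at $x_t(\nu)$. So $v\le0$ in the cone with base $\Gamma$ and vertex $x_t(\nu)$, whose height is $t\phi(\nu,t)$. Since $u\ge-x_n/\phi_0(\nu)$, we have $|v|\le Ct(\phi(\nu,t)-\phi_0(\nu))$ in this cone. The upper half of the cone has volume at least $ct$, and there $|u|\ge t/2$. Lemma \ref{lemV}(ii), with $\lambda=ct^q$, gives \eqref{lower}.

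\step2 The Sobolev exponent. Let $U=u+x_n/\phi_0(\nu)$. By \eqref{basic} and \eqref{lower}, $U\ge c|u|^\gamma$ near $\Gamma$. Thus $U(x',s)\ge cs^\gamma$ for $|x'|\le1/2$ and small $s$. Also $U=0$ and $DU=0$ on $\Gamma$, by Corollary \ref{corL}. With $p=1/(2-\gamma)$, convexity and H\"older's inequality give
\[cs^{\gamma-1}\le\int_0^su_{nn}(x',\tau)\,d\tau\le s^{\gamma-1}\Big(\int_0^su_{nn}^p(x',\tau)\,d\tau\Big)^{1/p}.\]
The last integral does not tend to $0$ with $s$, so it is infinite. By Fubini's theorem, $u\notin W^{2,p}(\Om)$.

\step3 The exponent in \eqref{holder} is attained. Let $\theta=\nu+\vartheta e_1$. We show that, for small $\vartheta>0$,
\begin{equation}\label{cusp}
\phi_0(\theta)-\phi_0(\nu)\ge c\,\vartheta^\sigma.
\end{equation}
By homogeneity, Section \ref{secG} applies to this nearly unit vector. Write $\vartheta=MT^\gamma$. The constant $M$ will be large and fixed, and $T$ will be small depending on $M$. Since $e_1\in\bOm$,
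\begin{equation}\label{dtheta}
d_\theta(x)\ge x_n+\vartheta(1-x_1).
\end{equation}
Points of $\Om$ with $d_\theta\le CT$ therefore satisfy $x_n\le CT$, and so $x_1\le1+CT^{1/2}$.

Let $Y=\phi(\theta,T)-\phi_0(\nu)$. Evaluate \eqref{dtheta} at the minimum point of $d_\theta$ in $\Om_T$, where $x_n\ge T\phi(\nu,T)$. By \eqref{lower},
\[Y\ge cT^{\gamma-1}-CMT^{\gamma-1/2}\ge c_0T^{\gamma-1},\]
with $c_0$ independent of $M$. By \eqref{rate}, $\phi(\theta,T)-\phi_0(\theta)\le C_0T^{\gamma-1}$. So \eqref{cusp} holds if $Y\ge2C_0T^{\gamma-1}$.

Suppose that $Y<2C_0T^{\gamma-1}$. For $x\in K(\theta,T)$, \eqref{dtheta} and \eqref{basic} give
\[|u(x)|\phi_0(\nu)+\vartheta(1-x_1)\le d_\theta(x)<|u(x)|\phi(\theta,T).\]
Hence $1-x_1\le TY/\vartheta\le2C_0/M$. Together with $x_1\le1+CT^{1/2}$ and $x_n\le CT$, this shows that $A(\theta,t)\le C/M$ for all $t\le T$. Summing Lemma \ref{lemA} over dyadic levels, we find
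\[\phi(\theta,T)-\phi_0(\theta)\le CM^{-2/n}T^{\gamma-1}\le\tfrac12c_0T^{\gamma-1}\]
if $M$ is large. Since $Y\ge c_0T^{\gamma-1}$, we obtain \eqref{cusp} in this case too.

\step4 The H\"older exponent. Suppose that $u\in C^{1,\mu'}(\bOm)$ with $0<\mu'\le1$. We have $Du(e_1)=\nu/\phi_0(\nu)$, and \eqref{stadium} gives $d_\theta(e_1)\le C\vartheta^{1+1/\beta}$. Hence, for small $s>0$,
\[-\frac{s+C\vartheta^{1+1/\beta}}{\phi_0(\theta)}\le u(e_1+se_n)\le-\frac s{\phi_0(\nu)}+Cs^{1+\mu'}.\]
By \eqref{cusp},
\[c\,\vartheta^\sigma s\le C\vartheta^{1+1/\beta}+Cs^{1+\mu'}.\]
Take $s$ to be a large multiple of $\vartheta^{1+1/\beta-\sigma}$ and let $\vartheta\to0$. We conclude that
\[\mu'\le\frac\sigma{1+1/\beta-\sigma}=\mu.\qedhere\]
\end{proof}

\begin{rem}
We do not know whether Theorem \ref{thmW}(ii) holds when $\gamma=3/2$, which includes the eigenfunctions in dimension four. We also do not know whether $\mu$ is optimal in case (B) when $q<0$ and $\beta<1$.
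\end{rem}

\end{document}
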